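\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ntr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\M}{\mathrm{M}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Xf}{X_{\rm free}}
\newcommand{\Df}{D_{\rm free}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short proof of two-sided matrix concentration]{Matrix concentration
and free probability:\\ a short proof of the two-sided bound}
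\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandeira, Cipolloni, Schr\"oder, and van Handel proved that the spectrum of
an arbitrary self-adjoint Gaussian matrix is close in Hausdorff distance to
the spectrum of its free model. We give a short proof of both inclusions in
this theorem. It rests on one factorization of the random matrix, viewed as
an operator on polynomials of bounded degree, and uses no interpolation,
moment comparison, or ultracontractivity. The proof also lowers the
dimensional factor from $(\log d)^{3/4}$ to $(\log d)^{1/2}$, and removes it
from the lower bound on the expected norm.
\end{abstract}

\subjclass[2010]{60B20; 60E15; 46L54}
\keywords{Random matrices; matrix concentration inequalities; free probability}

\maketitle

\section{Introduction}

Where do the eigenvalues of a $d\times d$ self-adjoint Gaussian matrix $X$
lie, when its mean and covariance are arbitrary? Free probability supplies a
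deterministic candidate, the spectrum of an operator $\Xf$. The main theorem
of Bandeira, Cipolloni, Schr\"oder, and van Handel
\cite[Theorem 2.2]{BCSV24} bounds the error of this prediction: for all
$t\ge0$,
\begin{equation}
\label{eq:bcsv}
	\PP\big[\dH(\spc(X),\spc(\Xf))>
	C\tilde v(X)(\log d)^{\frac34}+C\sigma_*(X)t\big]\le e^{-t^2}.
\end{equation}
Here $\dH$ is the Hausdorff distance, and the other definitions are recalled
in section~\ref{sec:main}.

The known proof of \eqref{eq:bcsv} spans two papers. Bandeira, Boedihardjo,
and van Handel \cite{BBV23} interpolate between $X$ and large random matrix
approximations of $\Xf$, and estimate the effect of crossings on resolvent
moments of order $\log d$. This places $\spc(X)$ near $\spc(\Xf)$. For the
opposite inclusion one must also show that such moments detect every point
of $\spc(\Xf)$. In \cite{BCSV24} this is done by combining
ultracontractivity, following Bordenave and Collins \cite{BC23}, with
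Jackson's approximation theorem and an iterated Davis--Kahan argument that
removes the dependence on $\EE X$. A longer route through the regularity
theory of \cite{AEK20} is also described there. The algorithmic version of
Wang, Lau, and Zhou \cite{WLZ26} uses a different interpolation, again
applied to resolvent moments.

\subsection{Main results}

We prove \eqref{eq:bcsv} without any of these ingredients, and with
$(\log d)^{\frac12}$ in place of $(\log d)^{\frac34}$
(Theorem~\ref{thm:main}). For the norm, the argument gives
$$
	\|\Xf\|-C\tilde v(X)\le\EE\|X\|\le
	\|\Xf\|+C\tilde v(X)(\log d)^{\frac12},
$$
where the lower bound does not depend on the dimension. No result of
\cite{BBV23,BCSV24} is used. The classical facts that we need are listed in
section~\ref{sec:tools}.

The idea is to compare both spectra with a third object. Let $X$ act by
multiplication on vectors $f$ whose entries are polynomials of degree less
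than $m$ in the underlying Gaussian variables, and let $\rho(\lambda)$ be the
smallest value of $\|(\lambda-X)f\|_2/\|f\|_2$. It is elementary to compare
$\rho(\lambda)$ with $\EE\dist(\lambda,\spc(X))$. To compare it with
$\dist(\lambda,\spc(\Xf))$, write $X=\EE X+L+L^*$, where $L$ raises the
degree by one. If $G=G(z)$ is the matrix Stieltjes transform of $\Xf$, then
\begin{equation}
\label{eq:idea}
	z-X=(\id-L^*G)\,G^{-1}(\id-GL)-T(G),
\end{equation}
where $T(G)$ is small in low degree. Once $L$ is truncated it is nilpotent,
so the product in \eqref{eq:idea} is inverted by finite geometric series.
Away from $\spc(\Xf)$, the maximum principle bounds this inverse, and so
$\rho$ is large. Near $\spc(\Xf)$, the inverse applied to a constant vector
is an approximate eigenvector, and so $\rho$ is small.

The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac,
Pesenti, and Wang \cite{BKNPW26}. They derive matrix concentration
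inequalities from the representation $L+L^*$ on low-degree polynomials and
the commutation relation \eqref{eq:ccr} below. Our Lemma~\ref{lem:cross} is
their Proposition~1.3 with a matrix inserted. Their main results are upper
bounds on norms, proved by inequalities in the positive semidefinite order.
For centered $X$ and $v(X)\sqrt{\log d}\ll\sigma(X)$, their upper bound on
$\EE\|X\|$ is sharper than ours. One-sided edge bounds for certain Kronecker
models were also obtained by Gaussian comparison in \cite{CY26}. What is new
here is the treatment of lower bounds and of interior gaps, where $G$ need
not be positive.

Several of our devices have precedents. Locating the spectrum through the
equation satisfied by $G$ goes back to \cite{Leh99,HT05}. The identity
\eqref{eq:idea} is a matrix form of the Wiener--Hopf factorization of a
tridiagonal Toeplitz operator, and is close in spirit to \cite{Leh99} and to
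the Ihara--Bass type formulas of \cite{BC19}. The identity \eqref{eq:ward}
is standard in the study of Dyson equations \cite{AEK20}. The linear cutoff
in Lemma~\ref{lem:cut}, and the quadratic factor used with the maximum
principle, are old tricks of spectral theory.

\subsection{Organization of this paper}

Section~\ref{sec:main} states the results and the classical tools.
Section~\ref{sec:poly} compares $\rho$ with each of the two spectra.
Section~\ref{sec:pfmain} chooses the degree $m$ and concludes by Gaussian
concentration.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\|Y\|$ for the operator norm, and
$\|Y\|_\HS$ for the Hilbert--Schmidt norm. The spectrum of $Y$ is $\spc(Y)$,
and $\im Y:=\frac{1}{2i}(Y-Y^*)$. The trace on $\M_d(\mathbb{C})$ is $\tr$,
and $\ntr:=\frac1d\tr$. Inner products are linear in the second argument.
The letter $C$ denotes a universal constant that may change from line to
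line.

\section{Main results}
\label{sec:main}

\subsection{Basic model and matrix parameters}

Let $d\ge2$, and let $A_0,\ldots,A_n\in\M_d(\mathbb{C})$ be self-adjoint.
Let $g=(g_1,\ldots,g_n)$ be a standard Gaussian vector, and let
$s_1,\ldots,s_n$ be a free semicircular family in a $C^*$-probability space
$(\mathcal{A},\tau)$, where as usual $\tau$ is a faithful trace. Set
$$
	X=A_0+\sum_{i=1}^nA_ig_i,\qquad
	\Xf=A_0\otimes\id+\sum_{i=1}^nA_i\otimes s_i.
$$
Every self-adjoint matrix with jointly Gaussian entries has this form. The
parameters in \eqref{eq:bcsv}, whose argument $X$ we now suppress, are
\begin{gather*}
	\sigma^2:=\bigg\|\sum_{i=1}^nA_i^2\bigg\|,\qquad
	\sigma_*^2:=\sup_{|u|=|w|=1}\sum_{i=1}^n|\langle u,A_iw\rangle|^2,\\
	v^2:=\|\mathrm{Cov}(X)\|=\sup_{c\in\mathbb{C}^n,\,|c|=1}
	\bigg\|\sum_{i=1}^nc_iA_i\bigg\|_\HS^2,\qquad
	\tilde v^2:=v\sigma.
\end{gather*}
The definitions give $\sigma_*\le\min\{\sigma,v\}\le\tilde v$ and
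$\sigma\le\sqrt d\,\sigma_*$. We assume $\sigma>0$, as all our statements
are trivial otherwise.

\subsection{Sharp matrix concentration inequalities}

Our main theorem implies \eqref{eq:bcsv}, because $\log d\ge\log2$.

\begin{thm}
\label{thm:main}
For all $t\ge0$,
$$
	\PP\big[\dH(\spc(X),\spc(\Xf))>
	C\tilde v\sqrt{\log d}+\sqrt2\,\sigma_*t\big]\le e^{-t^2}.
$$
\end{thm}

It will follow from an estimate at a single point $\lambda\in\mathbb{R}$.
Define
$$
	D(\lambda):=\dist(\lambda,\spc(X)),\qquad
	\bar D(\lambda):=\EE D(\lambda),\qquad
	\Df(\lambda):=\dist(\lambda,\spc(\Xf)).
$$
All three functions are $1$-Lipschitz in $\lambda$.

\begin{thm}
\label{thm:point}
For all $\lambda\in\mathbb{R}$,
$$
	\bar D(\lambda)\le\Df(\lambda)+32\,\tilde v,\qquad
	\Df(\lambda)\le24\,\bar D(\lambda)+C\tilde v\sqrt{\log d}.
$$
\end{thm}

The next statement contains \cite[Theorem 1.1 and Corollary 2.3]{BCSV24}.
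Here alone the $A_i$ need not be self-adjoint, in which case
$\sigma^2:=\max\{\|\sum_{i\ge1}A_i^*A_i\|,\|\sum_{i\ge1}A_iA_i^*\|\}$.

\begin{cor}
\label{cor:norm}
The tail bound of Theorem~\ref{thm:main} holds for $|\|X\|-\|\Xf\||$, and
$$
	-C\tilde v\le\EE\|X\|-\|\Xf\|\le C\tilde v\sqrt{\log d}.
$$
For self-adjoint $X$, the norm may be replaced by
$\lambda_{\rm max}(\,\cdot\,)$ or by $-\lambda_{\rm min}(\,\cdot\,)$.
\end{cor}

\subsection{Classical tools}
\label{sec:tools}

\subsubsection{The free model}

We have $\|\Xf-A_0\otimes\id\|\le2\sigma$ \cite[p.\ 208]{Pis03}. For
$M\in\M_d(\mathbb{C})$ and $z\in\mathbb{C}\setminus\spc(\Xf)$, put
$$
	S(M):=\sum_{i=1}^nA_iMA_i,\qquad
	G(z):=(\mathrm{id}\otimes\tau)[(z-\Xf)^{-1}].
$$
The matrix $G(z)$ is invertible and solves the Dyson equation
\begin{equation}
\label{eq:dyson}
	G(z)^{-1}+S(G(z))=z-A_0.
\end{equation}
For $\im z>0$ see \cite{Leh99} or \cite[eq.\ (1.5)]{HT05}; this is the Schur
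complement formula at the vacuum of the full Fock space. Taking adjoints
covers $\im z<0$, and $(z-A_0-S(G))G=\id$ extends to real
$z\notin\spc(\Xf)$ by continuity.

\subsubsection{Gaussian inequalities}

Let $\Phi:\mathbb{R}^n\to\mathbb{R}$ be $\kappa$-Lipschitz, and let $a$ be
the mean or a median of $\Phi(g)$. For $t\ge0$ and any real polynomial $h$,
\begin{align}
\label{eq:conc}
	\PP[\Phi(g)>a+\kappa t]&\le e^{-t^2/2},\\
\label{eq:cov}
	|\mathrm{Cov}(\Phi(g),h(g))|&\le\kappa\,\EE|\nabla h(g)|.
\end{align}
The second inequality holds because the covariance equals
$\int_0^1\EE\langle\nabla\Phi(g),\nabla h(sg+\sqrt{1-s^2}\,g')\rangle\,ds$,
where $g'$ is an independent copy of $g$. See \cite[Chapters 2 and 5]{Led01}.

Bounded self-adjoint operators satisfy $\dH(\spc(Y),\spc(Y'))\le\|Y-Y'\|$,
and $\|\sum_ic_iA_i\|\le\sigma_*|c|$ by Cauchy--Schwarz. Hence $D(\lambda)$
and $\dH(\spc(X),\spc(\Xf))$ are $\sigma_*$-Lipschitz functions of $g$.

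\subsubsection{Hermite expansion}

Let $\cH$ be the Hilbert space of $\mathbb{C}^d$-valued functions of $g$
with norm $\|f\|_2:=(\EE|f|^2)^{\frac12}$. Matrices act on it pointwise. It
is the orthogonal sum of the spaces $\cH_k$ spanned by the Hermite
polynomials of total degree $k$, and we write $f=\sum_kf_k$ accordingly. On
polynomials, the adjoint of $\partial_i$ is $\partial_i^*=g_i-\partial_i$.
It maps $\cH_k$ into $\cH_{k+1}$, and
\begin{equation}
\label{eq:hermite}
	\partial_i\partial_j^*=\delta_{ij}+\partial_j^*\partial_i,\qquad
	\|\nabla f\|_2^2:=\sum_i\|\partial_if\|_2^2=\sum_kk\|f_k\|_2^2.
\end{equation}
The last identity also holds for smooth $f$ with bounded gradient
\cite[Chapter 1]{Nua06}.

\section{Polynomial test vectors}
\label{sec:poly}

Throughout this section we fix an integer $m\ge1$. Let
$\cP:=\cH_0\oplus\cdots\oplus\cH_{m-1}$ be the space of polynomials of degree
less than $m$, and define
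$$
	\rho(z):=\min_{f\in\cP,\,\|f\|_2=1}\|(z-X)f\|_2,\qquad
	\varepsilon:=2v\sqrt{m-1}+\frac{2\sigma}{\sqrt m}.
$$
The function $\rho$ is $1$-Lipschitz on $\mathbb{C}$. The first two
propositions compare it with the free spectrum, and the third with the random
spectrum.

\begin{prop}
\label{prop:gap}
$\Df(\lambda)\le\max\{8\rho(\lambda),2\varepsilon\}$ for all
$\lambda\in\mathbb{R}$.
\end{prop}

\begin{prop}
\label{prop:spec}
$\rho(\lambda)\le7\varepsilon$ for all $\lambda\in\spc(\Xf)$.
\end{prop}

\begin{prop}
\label{prop:gauss}
For all $\lambda\in\mathbb{R}$,
$$
	\bar D(\lambda)-\varepsilon\le\rho(\lambda)\le
	3\bar D(\lambda)+2\varepsilon+\frac{17\sigma\log d}{\sqrt m}.
$$
\end{prop}

\subsection{The factorization}

Let $L:=\sum_{i=1}^nA_i\partial_i^*$, so that $X=A_0+L+L^*$ on polynomials.
By \eqref{eq:hermite}, every $M\in\M_d(\mathbb{C})$ satisfies
\begin{equation}
\label{eq:ccr}
	L^*ML=S(M)+T(M),\qquad
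	T(M):=\sum_{i,j=1}^nA_iMA_j\,\partial_j^*\partial_i.
\end{equation}
The operator $T(M)$ preserves each $\cH_k$. It would be absent for free
creation operators, and it is controlled by $v$; compare
\cite[Proposition 1.3]{BKNPW26}. Let $P$ be the orthogonal projection onto
$\cP$, and let $K:=LP$, an operator of finite rank on $\cH$.

\begin{lem}
\label{lem:cross}
We have $\|T(M)P\|\le\frac14\varepsilon^2\|M\|$ and
$\|K\|^2\le\frac14m\varepsilon^2$.
\end{lem}

\begin{proof}
For $f,h\in\cP$ with coordinates $f^a,h^b$, define the random matrices
$U_b=\sum_i(\partial_ih^b)A_i$ and
$V_a=\sum_j\overline{(\partial_jf^a)}A_j$. Then
$$
	|\langle f,T(M)h\rangle|
	=\bigg|\EE\sum_{a,b=1}^d(U_bMV_a)_{ab}\bigg|
	\le\|M\|\,\EE\sum_{a,b=1}^d|U_b^*e_a|\,|V_ae_b|.
$$
By the definition of $v$, we have $\sum_b\|U_b\|_\HS^2\le v^2|\nabla h|^2$
and $\sum_a\|V_a\|_\HS^2\le v^2|\nabla f|^2$. Cauchy--Schwarz therefore
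bounds the right side by $v^2\|M\|\|\nabla f\|_2\|\nabla h\|_2$, and
\eqref{eq:hermite} gives $\|T(M)P\|\le(m-1)v^2\|M\|$. Taking $M=\id$ in
\eqref{eq:ccr} then gives $\|K\|^2\le\sigma^2+(m-1)v^2$. Both claims follow
from the definition of $\varepsilon$.
\end{proof}

To turn a general test vector into an element of $\cP$, we use the cutoff
$$
	\chi f:=\sum_{k<m}\Big(1-\frac km\Big)f_k.
$$

\begin{lem}
\label{lem:cut}
If $f\in\cH$ and $Xf\in\cH$, then for every $z\in\mathbb{C}$
$$
	\rho(z)\|\chi f\|_2\le\|\chi(z-X)f\|_2+\varepsilon\|f\|_2.
$$
\end{lem}

\begin{proof}
On each $\cH_k$ we have $L\chi-\chi L=\frac1mK$. Subtracting the adjoint
identity gives $X\chi-\chi X=\frac1m(K-K^*)$ on polynomials. This extends to
$f$ by taking inner products with polynomials. The right side has norm at
most $\varepsilon$ by Lemma~\ref{lem:cross}, and
$\rho(z)\|\chi f\|_2\le\|(z-X)\chi f\|_2$ because $\chi f\in\cP$.
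\end{proof}

For $z\notin\spc(\Xf)$, write $G=G(z)$ and define the bounded operator
\begin{equation}
\label{eq:W}
	W(z):=(\id-K^*G)\,G^{-1}(\id-GK)
\end{equation}
on $\cH$. Multiplying out and using \eqref{eq:dyson} and \eqref{eq:ccr}, we
find
\begin{equation}
\label{eq:Wexp}
	W(z)=z-A_0-K-K^*+T(G)P-S(G)(\id-P).
\end{equation}
In particular, on polynomials,
\begin{equation}
\label{eq:WP}
	W(z)P=(z-X)P+T(G)P,\qquad PW(z)=P(z-X)+T(G)P.
\end{equation}
We will also need the matrix
$H=H(z):=(\mathrm{id}\otimes\tau)[(\bar z-\Xf)^{-1}(z-\Xf)^{-1}]$, for which
\begin{equation}
\label{eq:H}
	\im G=-(\im z)H,\qquad 0\le H\le\dist(z,\spc(\Xf))^{-2}\,\id.
\end{equation}

\subsection{Proof of Proposition \ref{prop:gap}}

We bound $W(z)^{-1}$ off the real axis by positivity, and then on the real
axis by analyticity.

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $r:=\frac12\Df(\lambda)$. We may assume that $r>\varepsilon$. As $K$
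raises the degree and vanishes in degrees $m$ and higher,
$(GK)^{m+1}=(K^*G)^{m+1}=0$. By \eqref{eq:W}, the inverse
$$
	W(z)^{-1}=\sum_{j,k=0}^m(GK)^j\,G\,(K^*G)^k
$$
exists and is holomorphic on $\mathbb{C}\setminus\spc(\Xf)$.

Let $|z-\lambda|=r$. Then $\|H\|\le\varepsilon^{-2}$ by \eqref{eq:H}, and
\eqref{eq:Wexp} gives
$$
	\im W(z)=(\im z)\big\{\id-T(H)P+S(H)(\id-P)\big\}.
$$
The operator in braces is at least $\frac34\id$, by Lemma~\ref{lem:cross} and
$S(H)\ge0$. Hence $|\im z|\,\|W(z)^{-1}\|\le\frac43$. On the same circle,
$|(z-\lambda)^2-r^2|=2r|\im z|$. The maximum principle, applied to
$((z-\lambda)^2-r^2)W(z)^{-1}$, therefore yields
$$
	r^2\|W(\lambda)^{-1}\|\le\tfrac83r.
$$
Finally, $\|G(\lambda)\|\le\frac1{2r}$. For every unit vector $f\in\cP$,
\eqref{eq:WP} and Lemma~\ref{lem:cross} now give
\[
	\|(\lambda-X)f\|_2\ge\|W(\lambda)f\|_2-\frac{\varepsilon^2}{8r}
	\ge\frac{3r}{8}-\frac r8=\frac{\Df(\lambda)}{8}.\qedhere
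\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:spec}}

The test vector will be $\psi=W(z)^{-1}w$ for a constant unit vector $w$. We
choose $z$ and $w$ so that $\psi$ has norm of order $\varepsilon^{-1}$.

\begin{proof}[Proof of Proposition \ref{prop:spec}]
The function $H$ is unbounded on the half-disc
$\{z:|z-\lambda|\le\varepsilon,\ \im z>0\}$. Otherwise \eqref{eq:H} and
Stieltjes inversion would show that the spectral distribution of $\Xf$
vanishes near $\lambda$, which is impossible as ${\ntr}\otimes\tau$ is
faithful. Since $\|H(\lambda+i\varepsilon)\|\le\varepsilon^{-2}$, continuity
provides a point $z$ in the half-disc with
$$
	\|H(z)\|=\varepsilon^{-2}.
$$
Fix this $z$, and a unit vector $w\in\mathbb{C}^d$ with
$\langle w,Hw\rangle=\varepsilon^{-2}$. The imaginary part of
\eqref{eq:dyson} reads $\im(G^{-1})=(\im z)(\id+S(H))$. Multiplying by $G^*$
on the left and by $G$ on the right gives
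\begin{equation}
\label{eq:ward}
	H=G^*(\id+S(H))G.
\end{equation}
In particular, $\|G\|\le\varepsilon^{-1}$.

For $0\le k\le m$, define $u_k:=(LG)^kw$ and $\psi_k:=Gu_k$, which lie in
$\cH_k$. Let $\psi:=\sum_{k=0}^m\psi_k$. Then $(\id-GK)\psi=Gw$ and
$K^*Gw=0$, so $W(z)\psi=w$. By \eqref{eq:WP}, we have
$\chi(z-X)\psi=w-\chi T(G)P\psi$. Lemmas~\ref{lem:cross} and \ref{lem:cut}
yield
\begin{equation}
\label{eq:quasi}
	\rho(z)\|\chi\psi\|_2\le1+\tfrac54\varepsilon\|\psi\|_2.
\end{equation}

To estimate the two norms, set $\alpha_k:=\langle u_k,Hu_k\rangle$, so that
$\alpha_0=\varepsilon^{-2}$. By \eqref{eq:ward} and \eqref{eq:ccr},
respectively,
$$
	\alpha_k=\langle\psi_k,(\id+S(H))\psi_k\rangle,\qquad
	\alpha_{k+1}=\langle\psi_k,(S(H)+T(H))\psi_k\rangle.
$$
Thus $\alpha_m\ge\|\psi_m\|_2^2$, and Lemma~\ref{lem:cross} gives
$$
	\tfrac34\|\psi_k\|_2^2\le\alpha_k-\alpha_{k+1}\le
	\tfrac54\|\psi_k\|_2^2\qquad(0\le k<m).
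$$
Summing the left inequality yields
$\|\psi\|_2^2\le\frac43\varepsilon^{-2}$. Summing the right inequality with
weights $1-\frac km$, and using $K\psi=u_1+\cdots+u_m$, yields
$$
	\frac54\langle\psi,\chi\psi\rangle
	\ge\alpha_0-\frac1m\sum_{k=1}^m\alpha_k
	\ge\frac1{\varepsilon^2}-\frac{\|K\psi\|_2^2}{m\varepsilon^2}
	\ge\frac1{\varepsilon^2}-\frac{\|\psi\|_2^2}{4}
	\ge\frac{2}{3\varepsilon^2}.
$$
Hence $\|\psi\|_2\|\chi\psi\|_2\ge\frac12\varepsilon^{-2}$. Multiplying
\eqref{eq:quasi} by $\|\psi\|_2$, we obtain
$$
	\frac{\rho(z)}{2\varepsilon^2}\le
	\|\psi\|_2+\frac54\varepsilon\|\psi\|_2^2\le\frac3\varepsilon.
$$
Therefore $\rho(\lambda)\le\rho(z)+\varepsilon\le7\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}

The free model plays no role in this step.

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Write $D=D(\lambda)$ and $\bar D=\bar D(\lambda)$.

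\medskip

\textbf{Lower bound.} Let $f\in\cP$ be a unit vector that attains
$\rho(\lambda)$. Pointwise, $D|f|\le|(\lambda-X)f|$, so
$\EE[D|f|^2]\le\rho(\lambda)$. Applying \eqref{eq:cov} with $h=|f|^2$ gives
$$
	\bar D\le\EE[D|f|^2]+2\sigma_*\|\nabla f\|_2
	\le\rho(\lambda)+2v\sqrt{m-1}\le\rho(\lambda)+\varepsilon.
$$

\textbf{Upper bound.} Our test vectors are the columns of
$$
	F:=\varphi(X),\qquad
	\varphi(x):=\frac{1}{\cosh((x-\lambda)/\ell)},\qquad
	\ell:=\frac{3\sigma}{\sqrt m}.
$$
For random matrices, write $\|F\|_2^2:=\EE\|F\|_\HS^2$ and let $\chi$ act on
each column. Lemma~\ref{lem:cut} for the columns and the triangle inequality
give
\begin{equation}
\label{eq:cutF}
	\rho(\lambda)\|\chi F\|_2\le\|(\lambda-X)F\|_2+\varepsilon\|F\|_2.
\end{equation}

In an eigenbasis of $X$, with eigenvalues $x_a$, we have
$(\partial_iF)_{ab}=\frac{\varphi(x_a)-\varphi(x_b)}{x_a-x_b}(A_i)_{ab}$,
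where the quotient means $\varphi'(x_a)$ if $x_a=x_b$
\cite[Theorem V.3.3]{Bha97}. As $\log\varphi$ is $\ell^{-1}$-Lipschitz, the
quotient has modulus at most $\ell^{-1}\max\{\varphi(x_a),\varphi(x_b)\}$.
Thus
$$
	\sum_i\|\partial_iF\|_\HS^2\le\frac2{\ell^2}\tr[F^2S(\id)]
	\le\frac m4\|F\|_\HS^2.
$$
Since $\min\{\frac km,1\}^2\le\frac km$, \eqref{eq:hermite} gives
$\|F-\chi F\|_2^2\le\frac1m\|\nabla F\|_2^2\le\frac14\|F\|_2^2$. Hence
$\|\chi F\|_2\ge\frac12\|F\|_2$.

Next, $e^{-|x-\lambda|/\ell}\le\varphi(x)\le2e^{-|x-\lambda|/\ell}$. The left
inequality and Jensen's inequality give $\|F\|_2^2\ge e^{-2\bar D/\ell}$. Let
$R:=\bar D+2\ell\log d$. As $R\ge\ell$, the right inequality gives
$|x-\lambda|\varphi(x)\le2Re^{-R/\ell}$ whenever $|x-\lambda|\ge R$.
Separating the eigenvalues within distance $R$ of $\lambda$ from the others,
we get
$$
	\|(\lambda-X)F\|_2^2\le R^2\|F\|_2^2+4dR^2e^{-2R/\ell}
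	\le(1+4d^{-3})R^2\|F\|_2^2\le2R^2\|F\|_2^2.
$$
Now \eqref{eq:cutF} yields $\rho(\lambda)\le2\sqrt2\,R+2\varepsilon$, which
implies the claim.
\end{proof}

\section{Sharp matrix concentration inequalities}
\label{sec:pfmain}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:point}}

We first choose the degree.

\begin{proof}[Proof of Theorem \ref{thm:point}]
For $\theta>0$, the integer $m=\lceil\theta\sigma/v\rceil\ge1$ satisfies
$$
	v\sqrt{m-1}\le\tilde v\sqrt\theta,\qquad
	\frac{\sigma}{\sqrt m}\le\frac{\tilde v}{\sqrt\theta}.
$$
Take $\theta=1$. Propositions~\ref{prop:spec} and \ref{prop:gauss} give
$\bar D\le8\varepsilon\le32\tilde v$ on $\spc(\Xf)$. The first inequality
follows because $\bar D$ is $1$-Lipschitz.

Now take $\theta=\log d$. Then $\varepsilon$ and $\sigma m^{-\frac12}\log d$
are both at most $C\tilde v\sqrt{\log d}$, so Propositions~\ref{prop:gap} and
\ref{prop:gauss} give the second inequality.
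\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:conc}, it suffices to bound a median of
$\dH(\spc(X),\spc(\Xf))$ by $C\tilde v\sqrt{\log d}$.

The set $I:=\spc(A_0)+2d\sigma_*[-1,1]$ contains $\spc(\Xf)$, as
$\sigma\le d\sigma_*$. It contains $\spc(X)$ with probability at least
$\frac34$, by Markov's inequality and
$\EE\|X-A_0\|^2\le\tr S(\id)\le d^2\sigma_*^2$. Choose at most $2d^2$ points
such that every point of $I$ is within $\sigma_*$ of one of them. By
\eqref{eq:conc}, the bound $|D-\bar D|\le4\sigma_*\sqrt{\log d}$ holds at all
of these points except with probability $4d^{-6}\le\frac1{16}$. Thus, with
probability greater than $\frac12$,
$$
	|D(\lambda)-\bar D(\lambda)|\le\sigma_*(2+4\sqrt{\log d})
	\le C\tilde v\sqrt{\log d}
	\quad\text{for all }\lambda\in\spc(X)\cup\spc(\Xf).
$$
On this event, the first inequality of Theorem~\ref{thm:point} gives
$D\le C\tilde v\sqrt{\log d}$ on $\spc(\Xf)$, where $\Df$ vanishes. The
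second gives $\Df\le C\tilde v\sqrt{\log d}$ on $\spc(X)$, where $D$
vanishes. Together these bound the Hausdorff distance.
\end{proof}

\subsection{Proof of Corollary \ref{cor:norm}}

\begin{proof}
Suppose first that $X$ is self-adjoint. Each of the three statistics is a
$1$-Lipschitz function of the spectrum with respect to $\dH$.
Theorem~\ref{thm:main} therefore gives the tail bound, and integrating it
gives the upper bound in expectation. For the lower bound, choose
$\lambda\in\spc(\Xf)$ with $|\lambda|=\|\Xf\|$. Then
$\|X\|\ge\|\Xf\|-D(\lambda)$, and $\bar D(\lambda)\le32\tilde v$ by
Theorem~\ref{thm:point}. The two edges are treated in the same way.

In general, replace each $A_i$ by
$\big[\begin{smallmatrix}0&A_i\\A_i^*&0\end{smallmatrix}\big]$. This doubles
$d$, preserves $\|X\|$, $\|\Xf\|$, $\sigma$ and $\sigma_*$, and increases $v$
by a factor of at most $\sqrt2$.
\end{proof}

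\end{document}
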